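\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tp}{\mathbb{T}_{\mathrm{p}}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[identity types]{Coherent Identity Types in Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Awodey and Warren \cite{AW} interpreted the identity types of
Martin-L\"of type theory as path objects. Their Theorem 3.1 applies to
a finitely complete category with a weak factorization system and a
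functorial, pullback-stable choice of path objects. It models a form of
the theory in which the eliminator $J$ need not commute with
substitution. They ask whether this can be repaired by a coherence
theorem like Hofmann's \cite{Hofmann}, and they propose type theory as
an internal language for \emph{every} model category, although their
hypothesis on path objects is a real restriction. We address both
points, for the full rules of identity types with strict substitution.

First, under the hypotheses of \cite{AW}, the fibrations form a strict
model if and only if the Frobenius condition holds for fibrant objects
(Theorem \ref{thm:wfs}). No exponentials and no algebraic structure on
the factorization system are needed. Without the Frobenius condition the
question of \cite{AW}, taken in Hofmann's sense, has a negative answer,
even for the weaker elimination rule used there (Theorem \ref{thm:horn}).

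Second, the hypothesis on path objects can be removed. Every model
category in which sequential colimits commute with finite limits and
preserve fibrations and acyclic fibrations has a strict interpretation
that reaches all of its homotopy types, with the conversion rule holding
propositionally (Theorem \ref{thm:model}). This covers simplicial
groups, simplicial rings and differential graded algebras. Neither
qualification can be dropped. In simplicial groups no interpretation
with a definitional conversion rule reaches $SU(2)$ (Theorem
\ref{thm:groups}), and in the opposite of simplicial sets every
interpretation is trivial on closed types (Theorem \ref{thm:opposite}).
An arbitrary simplicial model category does, however, embed fully and
faithfully in a model on fibrant objects, once formal colimits are
adjoined (Corollary \ref{cor:ind}).

The closest earlier coherence theorems assume more. Van den Berg and
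Garner \cite{BG} and Gambino and Larrea \cite{GL} use a cloven or
algebraic factorization system, with Frobenius and path object structure
compatible with it. Lumsdaine and Warren \cite{LW} need only weakly
stable identity types, but require certain exponentials, their condition
(LF). Awodey and Hua \cite{AH} work with an interval and a universe.
North \cite{North} relates the Frobenius condition to identity types
without treating substitution strictly. Propositional identity types
correspond to path categories \cite{Berg,OS} and can be strictified once
they are weakly stable \cite{Bocquet}. The fibrant objects of a model
category form a path category when all objects are cofibrant \cite{BM};
in general the difficulty is to obtain identity types at all. Kapulkin
and Szumi{\l}o \cite{KS} reach a non-split model through a zigzag of
equivalences, whereas here terms are interpreted by morphisms of the
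given category.

We borrow three ideas. Types are presented by the local universes of
\cite{LW}. The eliminator is transport along a contraction, as in
\cite{BG,North,AH}. Paths are made composable by repeated subdivision,
in the spirit of Kan's $\mathrm{Ex}^\infty$ \cite{Kan}.

\section{Type Theory}\label{sec:tt}

\subsection{Identity types}

Besides the structural rules we have only the types $\Id_A(a,a')$, the
terms $r(a):\Id_A(a,a)$, and the \emph{based} elimination rule
\[
\frac{\Gamma\vdash a:A\qquad
\Gamma,y:A,z:\Id_A(a,y)\vdash D(y,z):\type\qquad
\Gamma\vdash d:D(a,r(a))}
{\Gamma,y:A,z:\Id_A(a,y)\vdash J_d(y,z):D(y,z)}.
\]
The theory $\TT$ has the conversion rule $J_d(a,r(a))=d$. The theory
$\Tp$ has instead a term $H_d:\Id(J_d(a,r(a)),d)$. In both, all
operations commute with substitution (Appendix \ref{app}).

Taking $a$ to be a variable gives the \emph{unbased} rule of \cite{AW}.
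Thus $\TT$ contains the theory of \cite{AW} together with the
Beck-Chevalley condition for $J$. Without dependent products the based
rule is the stronger one; see \cite[\S2]{OS}. In particular,
eliminating $z$ defines a composite
\begin{equation}\label{eq:comp}
x,y:A,\;u:\Id_A(x,y),\;y':A,\;z:\Id_A(y,y')\;\vdash\;m(u,z):\Id_A(x,y'),
\end{equation}
and in $\TT$ we have $m(u,r(y))=u$.

\subsection{Models}

A \emph{split model} is a category with families \cite{Dybjer} equipped
with these operations. Its objects are called contexts, and the maps
isomorphic to some projection $\Gamma.A\to\Gamma$ are its \emph{display
maps}. Terms correspond to sections of display maps.

For a category $\M$ with a model structure or a weak factorization
system, $\M_f$ denotes the full subcategory of fibrant objects. An
\emph{interpretation} of $\TT$ or $\Tp$ in a model category $\M$ is a
split model $\mathcal S$ together with a functor $F:\mathcal S\to\M_f$
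that preserves the terminal object and pullbacks of display maps, sends
display maps to fibrations, and sends each
$r:\Gamma.A\to\Gamma.A.A.\Id_A$ to a weak equivalence. So types become
fibrations and identity types become path objects. We use choice for
classes freely.

\section{Homotopy Theoretic Models}

\subsection{Path objects}

A \emph{clan} is a category with a terminal object and a class of
\emph{fibrations} that contains the isomorphisms and all maps $X\to1$,
is closed under composition, and admits and is stable under pullback
along arbitrary maps. A \emph{stable functorial choice of paths} assigns
to each fibration $p:E\to V$ a factorization of its diagonal
\[
E\xrightarrow{\;r\;}P_VE\xrightarrow{\;\partial=(\partial_0,\partial_1)\;}E\times_VE
\]
in which $\partial$ is a fibration. The assignment must be functorial in
commutative squares between fibrations, and a pullback square must induce
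an isomorphism $P_{V'}E'\cong V'\times_VP_VE$. We write $Pf$ for the map
induced by a square with top edge $f$, and $PV$ for $P_1V$. The
hypothesis of \cite[Theorem 3.1]{AW}, in its usual reading
(cf.~\cite{BG,GL}), is such a choice in which each $r$ is an acyclic
cofibration. We then speak of \emph{path objects}.

We use generalized elements, and say that $\omega$ is a path from
$\omega(0)=\partial_0\omega$ to $\omega(1)=\partial_1\omega$. A
\emph{transport} for $p$ is a pair of maps
\[
t:E\times_VPV\to E,\qquad b:E\to P_VE,
\]
where $t(e,\omega)$ is defined when $\omega(0)=pe$ and lies over
$\omega(1)$, and $b(e)$ is a path from $t(e,rpe)$ to $e$. It is
\emph{regular} if $t(e,rpe)=e$, in which case we take $b=r$. A
\emph{contraction} for $p$ is a map $c:P_VE\to P_E(P_VE)$, the target
being formed from the fibration $\partial_0:P_VE\to E$, such that
\[
\partial_0c=r\partial_0,\qquad\partial_1c=1,\qquad cr=rr.
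\]

\subsection{The interpretation}

The construction in \cite{LW} uses exponentials to form a generic
elimination problem. Functoriality of $P$ lets us do without one.

\begin{proposition}\label{prop:split}
Let $\C$ be a clan with a stable functorial choice of paths. Let
$\mathfrak T$ be a pullback-stable class of fibrations such that every
$p:E\to V$ in $\mathfrak T$ has a transport and a contraction, and
$\partial:P_VE\to E\times_VE$ is again in $\mathfrak T$. Then $\C$
carries a split model of $\Tp$ with display maps $\mathfrak T$ and with
identity types given by $P$. If the transports are regular, it is a
model of $\TT$.
\end{proposition}

\begin{proof}
Fix a transport and a contraction for each member of $\mathfrak T$. A
type over $\Gamma$ is a pair $A=(p,\alpha)$ with $p:E\to V$ in
$\mathfrak T$ and $\alpha:\Gamma\to V$. Its terms are the maps
$a:\Gamma\to E$ with $pa=\alpha$, and $\Gamma.A=\Gamma\times_VE$.
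Substitution is precomposition, hence strictly functorial. Put
\[
\Id_A(a,a')=\bigl(\partial,\,(a,a'):\Gamma\to E\times_VE\bigr),\qquad r(a)=r\circ a.
\]
These commute with precomposition.

Given $a$, let $Y$ be the context $\Gamma,y:A,z:\Id_A(a,y)$. Its
projection $\pi:Y\to\Gamma$ is the pullback of $\partial_0:P_VE\to E$
along $a$. Let $k:Y\to P_VE$ be the other projection, and let
$e:\Gamma\to Y$ be the section with $ke=ra$. By stability there is a
unique map $\gamma:Y\to P_\Gamma Y$ over $\Gamma$ with
$Pk\circ\gamma=ck$. The equations for $c$ give
\[
\partial_0\gamma=e\pi,\qquad\partial_1\gamma=1,\qquad\gamma e=re.
\]

Now let $D=(q:G\to W,\;\chi:Y\to W)$ be a type over $Y$, and let
$d:\Gamma\to G$ satisfy $qd=\chi e$. The map $\chi$ is the top edge of a
square from $Y\to\Gamma$ to $W\to1$, so it induces
$P\chi:P_\Gamma Y\to PW$. The path $P\chi\circ\gamma$ runs from
$qd\pi$ to $\chi$. Using the transport $(t,b)$ of $q$, define
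\[
J_d=t(d\pi,\;P\chi\circ\gamma):Y\to G,\qquad H_d=b\circ d.
\]
Then $qJ_d=\chi$ and $J_de=t(d,rqd)$. So $J_d$ and $H_d$ have the
required types, and $J_de=d$ if the transport is regular.

Finally let $\sigma:\Gamma'\to\Gamma$. Mark the data built from
$A[\sigma]$ and $a[\sigma]$ with primes, and let $\sigma^+:Y'\to Y$ be
the induced map, so that $k'=k\sigma^+$. Both $P\sigma^+\circ\gamma'$
and $\gamma\sigma^+$ lie over $\sigma\pi'$, and both give $ck'$ when
composed with $Pk$. They are therefore equal, and
\[
P(\chi\sigma^+)\circ\gamma'=P\chi\circ\gamma\circ\sigma^+.
\]
Substitution does not change $q$ or its transport. Hence
$J_{d\sigma}=J_d\sigma^+$ and $H_{d\sigma}=H_d\sigma$.
\end{proof}

\subsection{Weak factorization systems}

We call the maps of the left and right classes of a weak factorization
system acyclic cofibrations and fibrations. The fibrant objects form a
clan.

\begin{theorem}\label{thm:wfs}
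Let $\C$ be a finitely complete category with a weak factorization
system and a stable functorial choice of path objects on $\C_f$. The
following are equivalent.
\begin{enumerate}
\item \emph{(Frobenius condition)} The pullback along a fibration of an
acyclic cofibration between fibrant objects is an acyclic cofibration.
\item Every fibration in $\C_f$ has a regular transport.
\item $\C_f$ carries a split model of $\TT$ whose display maps are
exactly the fibrations.
\end{enumerate}
In \emph{(3)} the identity types can be taken to be the given path objects.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). For a fibration $p:E\to V$, the map
$(1,rp):E\to E\times_VPV$ is the pullback of $r:V\to PV$ along a
fibration. Lifting it against $p$ gives a regular transport.

(2)$\Rightarrow$(3). A contraction is a diagonal filler for
$r:E\to P_VE$ against the fibration $P_E(P_VE)\to P_VE\times_EP_VE$,
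with top map $rr$ and bottom map $(r\partial_0,1)$. So Proposition
\ref{prop:split} applies to the class of all fibrations.

(3)$\Rightarrow$(2). Regard $V$ as a closed type and $E$ as a type over
it. Based elimination in the context $v:V,\,e:E(v)$, with base point $v$
and $D=E(y)$, gives a map $E\times_V\Id_V\to E$ that lies over the
endpoint and fixes $e$ on reflexivity. Since $\Id_V\to V\times V$ is a
fibration, lifting gives a map $PV\to\Id_V$ under $V$ and over
$V\times V$. Composing the two gives a regular transport.

(2)$\Rightarrow$(1). Let $i:X\to Y$ be an acyclic cofibration in $\C_f$,
let $q:E\to Y$ be a fibration with regular transport $t$, and let
$i':i^*E\to E$ be the pullback of $i$. By lifting, choose a retraction
$\rho$ of $i$ and a path $h:Y\to PY$ from $1$ to $i\rho$ with $hi=ri$.
Elimination in the model constructed above gives a map
$\kappa:E\times_YPY\to PE$ such that $\kappa(e,\omega)$ runs from
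$t(e,\omega)$ to $e$ and $\kappa(e,rqe)=re$. Put
\[
\rho'(e)=\bigl(\rho qe,\;t(e,hqe)\bigr),\qquad h'(e)=\kappa(e,hqe).
\]
Then $\rho'$ is a retraction of $i'$, and $h'$ is a path from $i'\rho'$
to $1$ with $h'i'=ri'$. Consider a square from $i'$ to a fibration in
$\C_f$, with top map $u$ and bottom map $v$. If $t'$ is a regular
transport for that fibration, then $t'(u\rho',Pv\circ h')$ is a filler.
In particular $i'$ lifts against the right factor of its own
factorization, so it is a retract of the left factor.
\end{proof}

The next result strengthens both the scope and the conclusion of
\cite[Corollary 3.2]{AW}, which assumes that the cofibrations are the
monomorphisms.

\begin{corollary}\label{cor:simplicial}
Let $\M$ be a simplicial model category in which every section of an
acyclic fibration between fibrant objects is a cofibration. Then $\M_f$
carries a split model of $\TT$ whose display maps are the fibrations.
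\end{corollary}

\begin{proof}
Take $P_VE=V\times_{V^{\Delta[1]}}E^{\Delta[1]}$, which is functorial
and stable. Both $r:E\to P_VE$ and $(1,rp):E\to E\times_VPV$ are
sections of acyclic fibrations, hence acyclic cofibrations. Lifting the
latter against $p$ gives condition (2).
\end{proof}

Surjections of simplicial groups are Kan fibrations. The corollary
therefore applies to the opposite of simplicial groups, and to the
opposite of simplicial commutative rings, that is, to derived affine
schemes. Condition (LF) fails in the latter example. An exponential of
the affine line by itself would be a simplicial ring $U$ with a
universal polynomial in $U_0[x]$, whose degree would bound the degrees
of all integer polynomials.

\subsection{Model categories}

Call a model category \emph{finitary} if colimits of sequences
$X_0\to X_1\to\cdots$ commute with finite limits and preserve fibrations
and acyclic fibrations. This holds when the category is locally finitely
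presentable and both classes are defined by lifting against maps between
finitely presentable objects. Simplicial algebras for a Lawvere theory
\cite{Quillen} and differential graded algebras are examples.

\begin{theorem}\label{thm:model}
Every finitary model category $\M$ admits an interpretation
$(\mathcal S,F)$ of $\Tp$ with the following properties.
\begin{enumerate}
\item Every map $X\to F\Gamma$ with $X$ fibrant is a weak equivalence
followed by the image of a display map over $\Gamma$.
\item Every fibrant object is $F\Gamma$ for a context $\Gamma$ such
that, for every type $A$ over $\Gamma$, each section of
$F(\Gamma.A)\to F\Gamma$ is the image of a term.
\item Display maps are closed under composition.
\end{enumerate}
If $\M$ is simplicial and its cotensors by finite simplicial sets
commute with sequential colimits, one can take $\mathcal S=\M_f$ and
$F$ the identity.
\end{theorem}

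We first work in a clan $\D$ of the following kind. It is a full
subcategory of a category that has finite limits, sequential colimits,
cotensors $X^K$ by finite simplicial sets, and pullback-stable classes
of fibrations and acyclic fibrations. Its terminal object, its
fibrations and their pullbacks are those of the larger category, and:
\begin{enumerate}
\item[(a)] $X^K$ preserves finite limits and sequential colimits in $X$,
turns finite colimits in $K$ into limits, and satisfies
$(X^K)^L\cong X^{K\times L}$.
\item[(b)] For a fibration $E\to V$ in $\D$ and a monomorphism $K\to L$,
the map $E^L\to E^K\times_{V^K}V^L$ is a fibration in $\D$. It is
acyclic if $K\to L$ is a weak equivalence.
\item[(c)] Sequential colimits commute with finite limits, and preserve
objects of $\D$, fibrations and acyclic fibrations.
\end{enumerate}

The \emph{cells of level $n$} in $[0,1]$ are the points $i/2^n$ and the
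open intervals between consecutive such points. Order them by inclusion
of closures and let $I_n$ be the nerve, a zigzag of $2^{n+1}$ edges.
Sending a cell to the cell that contains it defines $I_{n+1}\to I_n$.
The cells of $[0,1]^k$ are the products of cells, with nerve $I_n^k$.
Put
\[
P^kX=\colim_nX^{I_n^k},\qquad P=P^1,\qquad P_VE=V\times_{PV}PE.
\]
By (a) and (c), $P$ preserves finite limits and $P^k$ is its $k$-th
iterate. By (b) and (c), $\partial:P_VE\to E\times_VE$ is a fibration
and $\partial_0:P_VE\to E$ is an acyclic fibration. So we have a stable
functorial choice of paths, in which $P_VE$ consists of the paths in $E$
whose image in $V$ is constant.

Call a continuous map $f:[0,1]^k\to[0,1]^l$ \emph{cellular} if for every
$n$ there is an $n'$ such that $f$ sends each cell of level $n'$ into a
cell of level $n$. By continuity the induced map of cells is monotone,
so it gives a map $I_{n'}^k\to I_n^l$. These maps are compatible with
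subdivision. They define a natural transformation $P^lX\to P^kX$,
written $x\mapsto x\circ f$, which is functorial in $f$ and compatible
with products of cubes. Cellular maps are closed under composition and
pairing. They include the projections, the constants $0$ and $1$, the
minimum $\wedge$, the maximum $\vee$, and $s\mapsto1-s$. The last gives
the reversal $\omega^{-1}$ of a path.

Since $I_{n+1}$ is two copies of $I_n$ joined at an endpoint,
$PX\cong PX\times_XPX$. This gives a natural concatenation
$\omega\cdot\omega'$. For composable cellular paths $f,g$ in a cube, the
usual concatenation $f\cdot g$ is cellular, and
$(x\circ f)\cdot(x\circ g)=x\circ(f\cdot g)$. Any two cellular paths
$f,g$ with the same endpoints are joined by the cellular homotopy
\begin{equation}\label{eq:median}
N(u,s)=\bigl(f(s)\wedge g(s)\bigr)\vee\bigl((1-u)\wedge f(s)\bigr)\vee\bigl(u\wedge g(s)\bigr),
\end{equation}
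computed in each coordinate. Indeed $N(0,-)=f$, $N(1,-)=g$, and
$N(u,s)=f(s)$ whenever $f(s)=g(s)$.

In the formulas below, a morphism is applied along a path by means of
the functor $P$. This is legitimate for morphisms of several arguments
because $P$ preserves finite limits.

\begin{lemma}\label{lem:transport}
The class $\mathfrak T$ of fibrations in $\D$ that have a transport
satisfies the hypotheses of Proposition \ref{prop:split}. It contains
every map $X\to1$ and is closed under composition. For every
$f:X\to Y$ in $\D$, it contains the endpoint map $X\times_YPY\to Y$.
\end{lemma}

\begin{proof}
A contraction for any fibration is given by
$c(q)=\bigl(u\mapsto q(u\wedge-)\bigr)$. The map $X\to1$ has the
projection as a regular transport. If $p:E\to V$ has a transport
$(t,b)$, its pullback along $g:V'\to V$ has the transport
\[
\bigl((v',e),\omega\bigr)\mapsto\bigl(\omega(1),t(e,g\omega)\bigr),\qquad
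(v',e)\mapsto(rv',b(e)).
\]

Next we construct a transport for $\partial:P_VE\to E\times_VE$. A path
in $E\times_VE$ is a pair of paths $x,y$ in $E$ over one path $\omega$
in $V$. Let $q\in P_VE$ run from $x(0)$ to $y(0)$. The paths
\[
\tilde x(s)=t\bigl(x(s),\omega(s\vee-)\bigr),\quad
\tilde y(s)=t\bigl(y(s),\omega(s\vee-)\bigr),\quad
\tilde q(s)=t\bigl(q(s),\omega\bigr)
\]
lie in the fibre over $\omega(1)$. So does their concatenation, in any
fixed bracketing,
\[
t_\partial\bigl(q,(x,y)\bigr)=b(x(1))^{-1}\cdot\tilde x^{-1}\cdot\tilde q\cdot\tilde y\cdot b(y(1)),
\]
which runs from $x(1)$ to $y(1)$. Suppose now that $x$ and $y$ are
constant, and consider the square $B(u,s)=b(q(s))(u)$, which lies in one
fibre. Then $t_\partial(q,(x,y))=B\circ f$, where $f$ is a cellular path
from $(1,0)$ to $(1,1)$ through $(0,0)$ and $(0,1)$. Also $q=B\circ g$
with $g(s)=(1,s)$. With $N$ as in (\ref{eq:median}), $B\circ N$ is a
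path in $P_VE$ from $t_\partial(q,(x,y))$ to $q$ with fixed endpoints.
This is the required $b_\partial(q)$.

For composition, note that
\[
\lambda(e,\omega)=b(e)^{-1}\cdot\bigl(s\mapsto t(e,\omega(s\wedge-))\bigr)
\]
is a path from $e$ to $t(e,\omega)$ whose image in $V$ is a constant
path followed by $\omega$. Let $p':E'\to E$ have a transport $(t',b')$,
with corresponding $\lambda'$. A transport for $pp'$ is given by
\[
(e',\omega)\mapsto t'\bigl(e',\lambda(p'e',\omega)\bigr),\qquad
e'\mapsto\lambda'\bigl(e',\lambda(p'e',rpp'e')\bigr)^{-1},
\]
since the latter path has constant image in $V$.

Finally, $X\times_YPY\to Y$ is a pullback of $\partial:PY\to Y\times Y$
followed by the projection $X\times Y\to Y$, so it is a fibration. Send
$((x,\alpha),\omega)$ to $(x,\alpha\cdot\omega)$. When $\omega$ is
constant, $\alpha\cdot\omega$ is a cellular reparametrization of
$\alpha$, and (\ref{eq:median}) joins it to $\alpha$ with fixed
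endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
In the simplicial case $\D=\M_f$ satisfies (a)--(c). Apply Lemma
\ref{lem:transport} and Proposition \ref{prop:split}. Each reflexivity
map is a section of a pullback of $\partial_0$, so it is a weak
equivalence. Property (1) is the factorization
$X\to X\times_\Gamma P\Gamma\to\Gamma$, whose first map is a section of
an acyclic fibration. Property (2) is immediate, and (3) is part of the
lemma.

In general, give $\M^{\Delta^{\op}}$ the Reedy model structure. Let $\D$
consist of the \emph{frames}, that is, the Reedy fibrant objects all of
whose structure maps are weak equivalences. For $K$ finite let $\{K,X\}$
be the finite weighted limit determined by $\{\Delta[n],X\}=X_n$, and
put $(X^K)_n=\{K\times\Delta[n],X\}$. Then (a) holds. We use the
following standard fact \cite[\S5.4]{Hovey}. For a Reedy fibration
$E\to V$ and a monomorphism $K\to L$, the map
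\[
\{L,E\}\to\{K,E\}\times_{\{K,V\}}\{L,V\}
\]
is a fibration, and it is acyclic if $E$ and $V$ are frames and $K\to L$
is a weak equivalence.

Applied to $K\to K\times\Delta[n]$ and to the pushout products of
$K\to L$ with $\partial\Delta[n]\to\Delta[n]$, this shows that cotensors
of frames are frames and that (b) holds. Pullbacks of frames along Reedy
fibrations are frames, by the gluing lemma for fibrant objects. Matching
objects are finite limits, and the vertex maps $X_n\to X_0$ of a frame
are acyclic fibrations. Hence (c) holds because $\M$ is finitary.

We thus obtain a split model on $\mathcal S=\D$, and $FX=X_0$ is an
interpretation satisfying (3). The left adjoint of $X\mapsto X_0$ sends
an object $X$ to the constant simplicial object $\underline X$. For (1),
factor the transpose $\underline X\to\Gamma$ as a Reedy acyclic
cofibration $\underline X\to\Theta$ followed by a Reedy fibration. Then
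$\Theta$ is a frame. Factor $\Theta\to\Gamma$ through
$\Theta\times_\Gamma P\Gamma$ and evaluate in degree $0$.

For (2), factor $\underline X\to1$ in the same way as
$\underline X\to\Gamma\to1$. This factorization is built by induction on
degree, and since $X$ is fibrant we may start with $\Gamma_0=X$. A
section of $F(\Gamma.A)\to X$ transposes to a map
$\underline X\to\Gamma.A$ over $\Gamma$. It extends along the acyclic
cofibration $\underline X\to\Gamma$ to a section of
$\Gamma.A\to\Gamma$.
\end{proof}

If the sequential colimits are taken formally, no hypothesis on them is
needed.

\begin{corollary}\label{cor:ind}
For every simplicial model category $\M$, the category $\M_f$ is a full
subcategory of a split model of $\Tp$ whose contexts are ind-objects of
$\M$. Every fibrant object $X$ is a closed type. If $\Gamma$ is fibrant
and cofibrant, two maps $\Gamma\to X$ are propositionally equal if and
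only if they are homotopic.
\end{corollary}

\begin{proof}
In $\mathrm{Ind}(\M)$ define fibrations by lifting against the acyclic
cofibrations of $\M$, and acyclic fibrations by lifting against the
cofibrations of $\M$. Let $\D$ consist of the fibrant objects. Filtered
colimits in $\mathrm{Ind}(\M)$ commute with finite limits, and objects
of $\M$ are finitely presentable there, which gives (c). Extending the
cotensors by filtered colimits gives (a). The inclusion of $\M$
preserves finite colimits, so (b) follows by adjunction from the pushout
product axiom of $\M$. Now apply Lemma \ref{lem:transport} and
Proposition \ref{prop:split}. A map $\Gamma\to PX$ factors through some
$X^{I_n}$, and each $X^{I_n}$ is a path object for $X$ in the sense of
\cite{Quillen}. This gives the last assertion.
\end{proof}

\section{Additional Topics}

We now show that the qualifications in Theorems \ref{thm:wfs} and
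\ref{thm:model} cannot be removed.

\subsection{Models failing the coherence condition}

Hofmann's theorem replaces a model by a split one with the same contexts
and the same display maps. Under the hypotheses of
\cite[Theorem 3.1]{AW} alone, this is impossible.

\begin{theorem}\label{thm:horn}
There is a model category $\C$ with a stable functorial choice of path
objects in all of its slices, such that no category with families on
$\C_f$ having the fibrations as display maps admits $\Id$, $r$ and an
unbased eliminator $J$ that commute with substitution. This holds even
if no conversion rule is required.
\end{theorem}

\begin{proof}
Let $\K$ be the category of sets equipped with two truth values
$\Phi_1,\Phi_2$ and three binary relations $R,S_1,S_2$, subject to the
axioms
\[
\text{if $\Phi_i$ holds, then $R$ and $S_i$ hold of every pair}\qquad(i=1,2).
\]
Morphisms preserve the relations and the truth of each $\Phi_i$. These
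are Horn axioms, so $\K$ is locally finitely presentable. Consider the
following structures, in which only the listed facts hold:
\begin{align*}
A&=\{x\}&&\text{with }R(x,x),\ S_1(x,x),\ S_2(x,x);\\
V&=\{v_1,v_2\}&&\text{with }R(v_1,v_2);\\
E&=\{v_1,v_2,z\}&&\text{with }R(v_1,v_2),\ S_1(v_1,z),\ S_2(v_2,z).
\end{align*}
The inclusion $V\to E$ and the maps from the initial object to the
finite structures generate a weak factorization system on $\K$. Let
$\C=\K^{\op}$ carry the dual system. It is a model category in which
every map is a weak equivalence. Finite structures are fibrant in $\C$,
and $E\to V$ is a fibration.

We claim that for every $\Gamma\to B$ in $\K$ the codiagonal
$\mu:B\sqcup_\Gamma B\to B$ lifts against the generators. The pushout is
computed on underlying sets, and $\Phi_i$ holds in it just when it holds
in $B$. A pair is related just when the axioms force this or it is a
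related pair of one of the two copies of $B$. Since $\mu$ has a section,
it lifts against maps out of the initial object.

For the remaining generator, suppose that $R(v_1,v_2)$ holds in the
pushout and that $z\in B$ satisfies $S_1(\mu v_1,z)$ and
$S_2(\mu v_2,z)$. If $\Phi_1$ holds, then $S_1$ is total, and we lift
$z$ to a copy of $B$ containing $v_2$. If $\Phi_2$ holds, we lift it to
a copy containing $v_1$. Otherwise $v_1$ and $v_2$ lie in a common copy,
and we lift $z$ to that copy. This proves the claim.

Thus every diagonal in $\C$ is an acyclic cofibration, and
$P_\Gamma B=B\times_\Gamma B$ is a stable functorial choice of path
objects.

Suppose there were a category with families as in the statement. Regard
$A$ as a closed type and $E$ as a type over $V$. The fibration
$\Id_A\to A\times A$ has a section $s$, obtained by lifting $r$ along
the diagonal. Let $\chi:\Gamma\times A\times A\to V$ be a map in $\C_f$,
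and let $d:\Gamma\times A\to E$ lift its restriction to the diagonal.
Apply $J$ to the type obtained from $E$ by substituting $\chi$, and
compose with $s$. The result is a lift
\[
j(\chi,d):\Gamma\times A\times A\to E
\]
of $\chi$. Since $J$ commutes with substitution, $j$ is natural in
$\Gamma$.

We return to $\K$. Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_{12}$ be the
empty structures in which, respectively, only $\Phi_1$, only $\Phi_2$,
and both hold. For each of them, $\Gamma\sqcup A\sqcup A$ has two
elements $x_1,x_2$, and $R$ is total on it. Take $\chi(v_i)=x_i$, and
let $d$ send every element to $x$. A lift of $\chi$ is an element $z$
with $S_1(x_1,z)$ and $S_2(x_2,z)$. Over $\Gamma_1$ the relation $S_2$
is equality, so $j$ chooses $x_2$. Over $\Gamma_2$ it chooses $x_1$.
Both problems give the same problem over $\Gamma_{12}$, so naturality
forces $x_1=x_2$, a contradiction.
\end{proof}

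\subsection{The conversion rule}

Simplicial groups form a finitary simplicial model category. The
following use of the Eckmann-Hilton argument \cite{EH} shows that $\Tp$
cannot be replaced by $\TT$ in Theorem \ref{thm:model}, however the
contexts, types and path objects are chosen.

\begin{theorem}\label{thm:groups}
In any interpretation of $\TT$ in simplicial groups, no closed type is
sent to a group weakly equivalent to the singular complex of $SU(2)$.
\end{theorem}

\begin{proof}
Let $G$ be the image of a closed type, and let $Q\to G\times G$ be the
image of its identity type. The fibre $\Omega$ over $(1,1)$ is a
simplicial group with the homotopy type of the loop space of $G$. The
term (\ref{eq:comp}) gives a homomorphism $m:Q\times_GQ\to Q$. It
restricts to a homomorphism $\Omega\times\Omega\to\Omega$ with
$m(u,1)=u$.

The endomorphism $z\mapsto m(r\partial_0z,z)$ of $Q$ lies over
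$G\times G$ and commutes with the weak equivalence $r$. It is therefore
a weak equivalence between fibrations, and so is its restriction
$\varphi(z)=m(1,z)$ to the fibre $\Omega$. Since $(u,1)$ and $(1,z)$
commute in $\Omega\times\Omega$, we have $u\varphi(z)=\varphi(z)u$ for
all $u,z$ of the same degree. Hence $\varphi$ factors through a
simplicial abelian group $Z$, namely its image.

The Hurewicz maps of $Z$ are injective, being split by the addition map
$\mathbb Z[Z]\to Z$. As $\varphi$ is a weak equivalence, the maps
$\pi_n\Omega\to\pi_nZ$ are injective too. By naturality, the Hurewicz
maps of $\Omega$ are injective. But $SU(2)$ is the sphere $S^3$, and
$\pi_3(\Omega S^3)=\mathbb Z/2$ while $H_3(\Omega S^3)=0$.
\end{proof}

\subsection{The hypothesis on colimits}

The opposite of the category of simplicial sets is a proper simplicial
model category in which every object is fibrant. It shows that Theorem
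\ref{thm:model} fails for arbitrary model categories.

\begin{theorem}\label{thm:opposite}
Every interpretation of $\Tp$ or $\TT$ in the opposite of simplicial
sets sends every closed type to the terminal object.
\end{theorem}

\begin{proof}
Suppose that a closed type is sent to a nonempty simplicial set $K$. Its
identity type is sent to a cylinder $K\sqcup K\to C\to K$, a
monomorphism followed by a weak equivalence. Let $\delta$ be the least
length of an edge path in $C$, ignoring orientations, from one end to
the other. The ends are disjoint and $\pi_0C\cong\pi_0K$, so
$1\le\delta<\infty$.

The term (\ref{eq:comp}) gives a simplicial map $C\to C\sqcup_KC$ that
sends the two ends to the two outer ends. An edge path between the outer
ends must cross the middle copy of $K$, so it has length at least
$2\delta$. Simplicial maps do not lengthen edge paths. Hence
$2\delta\le\delta$, which is absurd.
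\end{proof}

\subsection{Remaining questions}

Theorems \ref{thm:groups} and \ref{thm:opposite} use composition of
paths, and hence the based rule. We do not know whether the weaker
unbased rules of \cite{AW} can be interpreted in every model category,
reaching all homotopy types, once the types are allowed to be a proper
subclass of the fibrations. Theorem \ref{thm:horn} does not exclude
comparisons with split models that change the contexts. Finally, closure
of display maps under composition interprets dependent sums up to
isomorphism, as in \cite{AW}; we have not treated their strict
stability, nor dependent products.

\appendix

\section{The Syntax of Type Theory}\label{app}

For a substitution $\sigma:\Gamma'\to\Gamma$, let $\sigma^+$ be its
extension to the variables $y,z$ of the elimination rule. The theories
$\TT$ and $\Tp$ consist of the structural rules, the rules of Section
\ref{sec:tt}, and the equations
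\begin{align*}
\Id_A(a,a')[\sigma]&=\Id_{A[\sigma]}(a[\sigma],a'[\sigma]),&
r(a)[\sigma]&=r(a[\sigma]),\\
J_d[\sigma^+]&=J_{d[\sigma]},&
H_d[\sigma]&=H_{d[\sigma]},
\end{align*}
the last applying to $\Tp$ only. On the right-hand sides of the second
line, $J$ and $H$ are formed from $A[\sigma]$, $a[\sigma]$ and
$D[\sigma^+]$. The equation for $J$ is the one omitted in \cite{AW}.

\end{document}
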